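\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\hes}{hes}
\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Half harmonic gradient Ricci almost solitons]{Gradient Ricci almost solitons with half harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-dimensional proper gradient Ricci almost solitons whose self-dual Weyl tensor is divergence free are classified near generic points, in both Riemannian and neutral signature. There are four non-isotropic families and one isotropic family, all of them explicit up to linear ordinary differential equations. The complete Riemannian ones are also determined. Compact examples are Einstein or locally conformally flat, whereas complete examples with non-harmonic Weyl tensor exist on every non-trivial oriented plane bundle over a closed oriented surface.
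\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a pseudo-Riemannian manifold with Ricci tensor $\rho$ and scalar curvature $\tau$. Following \cite{PRRS}, one calls $(M,g,f)$ a \emph{gradient Ricci almost soliton} if
\begin{equation}\label{eq:sol}
\Hes_f+\rho=\lambda g
\end{equation}
for a smooth function $\lambda$. Constant $\lambda$ gives the gradient Ricci solitons, which generate self-similar Ricci flows. The choice $\lambda=\kappa\tau+\text{const}$ gives the $\kappa$-Einstein solitons, which play the same role for the Ricci--Bourguignon flow \cite{CaMa}. An almost soliton with non-constant $\lambda$ is called \emph{proper}.

In dimension four the Weyl tensor splits as $\W=\W^++\W^-$. Brozos-V\'azquez, Garc\'ia-R\'io and Valle-Regueiro \cite{BGV} classified the proper almost solitons for which one of the two halves vanishes. They are locally conformally flat warped products if $\|\nabla f\|\neq0$, and modified Riemannian extensions in the \emph{isotropic} case, where $\nabla f$ is a non-zero null vector. See \cite{CW,BG} for Ricci solitons, and \cite{BGGV} for generalized quasi-Einstein metrics under the same curvature hypothesis.

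We replace the vanishing of $\W^+$ by the weaker condition $\dv\W^+=0$, and say that the Weyl tensor is \emph{half harmonic}. This condition also contains all metrics with harmonic Weyl tensor and all K\"ahler metrics of constant scalar curvature. The earlier work on it is Riemannian. Wu, Wu and Wylie \cite{WWW} proved that complete half harmonic shrinking Ricci solitons are Einstein or finite quotients of $\mathbb R^4$, $S^2\times\mathbb R^2$ or $S^3\times\mathbb R$. Cao and Xie \cite{CX} treated steady and expanding solitons under asymptotic assumptions, and Leandro Neto \cite{Ne} obtained a warped product structure for generalized quasi-Einstein metrics under an additional hypothesis. For the stronger condition $\dv\W=0$, Borges, Hor\'acio and dos Santos \cite{BHS} showed that almost solitons are multiply warped products with at most two fibers, extending \cite{Ca,Ki}.

Our first result is the local classification, with no further assumption on the curvature. In contrast with \cite{WWW}, the other half of the Weyl tensor need not be harmonic. Products of one-forms are symmetric products, and the notation in part (2) is recalled in \S\ref{se:walker}.

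\begin{theorem}\label{main}
Let $(M,g,f)$ be a four-dimensional gradient Ricci almost soliton of Riemannian or neutral signature with $\dv\W^+=0$ and $d\lambda\neq0$. Near each point of an open dense subset, after multiplying $g$ by a non-zero constant and adding a constant to $f$, one of the following holds. Here $c\neq0$, $C\neq0$, $a$ and $\varkappa$ are constants.
\begin{enumerate}
\item $\|\nabla f\|\neq0$, and the soliton belongs to one of four families.
\begin{itemize}
\item[(O)] $g=dt^2+\varphi(t)^2g_0$, where $g_0$ has constant curvature $\varkappa$, and $f(t)$ solves $\varphi^2\ddot f-\varphi\dot\varphi\dot f=2(\varphi\ddot\varphi-\dot\varphi^2+\varkappa)$.
\item[(D)] With $\ell=1$ or $\ell=x$, and on an interval where $\ell>0$, $F>0$, $\psi\ne0$,
\begin{gather}
g=\psi^{-2}\Big\{\ell\,g_\Sigma+\frac{\ell}{F}\,dx^2+\epsilon\frac F\ell\,\theta^2\Big\},\qquad f'(x)=c\,\ell^2,\label{eq:D}\\
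\psi=\ell F'-2\ell'F,\qquad F''+c\,\ell\,\psi=2\varkappa.\label{eq:F}
\end{gather}
The surface metric $g_\Sigma$ has constant curvature $\varkappa$; it is definite if $\epsilon=1$ and Lorentzian if $\epsilon=-1$. The form $\theta$ is a connection form with $d\theta=\ell'\operatorname{vol}_\Sigma$.
\item[(N)] $g=\psi^{-2}\{dy^2-dx^2+J^2(2\,dz\,dv+\varkappa_0v^2dz^2)+J\Theta\,dz^2\}$, where $J(x)$, $f(y)$, $\psi(y)$, $\Theta(x,y,z)$ satisfy, for some function $\chi(z)\neq0$,
\begin{gather*}
J''=\varkappa J,\qquad \varkappa_0=\varkappa J^2-J'^2,\\
f'=ce^{2ay},\qquad \psi''+f'(\psi'+a\psi)=\varkappa\psi,\\
\Theta_y=\chi e^{a(x-y)}\psi,\qquad
\Theta_{xx}-\varkappa\Theta=-\chi e^{a(x-y)}\{\psi'+(a+f')\psi\}.
\end{gather*}
\item[(III)] $f=\frac89\log t$ and, for arbitrary functions $c_0,c_1,c_2$ of $z$,
\begin{gather*}
g=dt^2+9t^2\{2e^{-2x}dz\,dv-dx^2-4t^{-1}e^x\,dx\,dz+H\,dz^2\},\\
H=-3e^{2x}t^{-2}+(c_0e^x+2e^{-x}v)t^{-1}+(c_1-2c_0v)e^{-2x}+c_2 .
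\end{gather*}
\end{itemize}
\item $\|\nabla f\|=0$ and $\lambda=\frac14\tau=\frac32Ce^{-f}$. The manifold is open in the cotangent bundle of an affine surface $(\Sigma,D)$ with coordinates $(x^1,x^2)$, one has $f=x^1$, and
\begin{align*}
g={}&Ce^{-x^1}\iota\Id\circ\,\iota\Id+g_D+\pi^*\Phi
+x_{2'}\,\Psi\Big(x^1,\,x^2-\frac{2e^{x^1}}{Cx_{2'}}\Big)(dx^1)^2,\\
\Phi={}&\tfrac2Ce^{x^1}(\Hes^D_{x^1}+2\rho^D_{sym}).
\end{align*}
Either $\Psi=0$ and $D$ is arbitrary, or $\Psi$ is an arbitrary function of two variables and $\partial_{x^2}$ is $D$-parallel.
\end{enumerate}
Conversely, each of these is a gradient Ricci almost soliton with $\dv\W^+=0$ for a suitable orientation.
\end{theorem}

The labels record the Petrov type of $\W^+$. The theorem of \cite{BGV} is the case $\W^+=0$, which consists of (O) and of (2) with $\Psi=0$. Only (O) and (D) occur in Riemannian signature. The Weyl tensor of (D) is harmonic exactly when $\ell=1$, in which case the metric is a doubly warped product as in \cite{BHS}.

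The Riemannian case can be settled globally. Equation \eqref{eq:F} is linear, so its solutions are defined on $\mathbb R$. Let $I$ be a maximal interval on which $\ell>0$, $F>0$ and $\psi\neq0$, and assume that
\begin{itemize}
\item[$(*)$] $\psi$ is bounded towards any infinite end of $I$, and $F$ vanishes at any end at which $\ell$ vanishes.
\end{itemize}
A \emph{model} is the Riemannian soliton \eqref{eq:D} on $I\times P$, where $P$ is a principal $\mathbb R$- or $S^1$-bundle over a complete surface $\Sigma$. If an end $x_0$ of $I$ is a simple zero of $F$ with $\ell(x_0)>0$, we require the fibers to be circles on which $\theta$ has period $4\pi\ell(x_0)/|F'(x_0)|$, and we collapse them at $x_0$. The model then lives on a plane bundle over $\Sigma$.

\begin{theorem}\label{global}
Let $(M,g,f)$ be a connected, oriented, complete Riemannian four-dimensional gradient Ricci almost soliton with $\dv\W^+=0$. Then it is Einstein, or locally conformally flat, or covered up to homothety by a model. In the last case $M$ is not compact.

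Conversely, all models are complete. The total space of every oriented plane bundle of non-zero Euler number over a closed oriented surface carries a proper model with $\dv\W^-\neq0$.
\end{theorem}

We make no global claim in neutral signature. Section~\ref{se:2} collects the curvature identities that we need. Part (1) of Theorem~\ref{main} is proved in \S\ref{se:non}, part (2) in \S\ref{se:iso}, and Theorem~\ref{global} in \S\ref{se:global}.

\section{Preliminaries}\label{se:2}

We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and define the curvature operator by $\langle\Rm(X\wedge Y),Z\wedge T\rangle=g(R(X,Y)T,Z)$. The operators associated with $\rho$ and $\Hes_f$ are $\Ric$ and $\hes_f$. Vectors and one-forms are identified by the metric, scalars stand for multiples of the identity, and $Z\hk(X\wedge Y)=g(Z,X)Y-g(Z,Y)X$. The condition $\dv\W^+=0$ reads
\begin{equation}\label{eq:div}
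\textstyle\sum_i e^i\hk(\nabla_{e_i}\W^+)\omega=0\qquad\text{for all }\omega\in\Lambda^+,
\end{equation}
where $\{e_i\}$ and $\{e^i\}$ are dual frames. Equivalently, the Cotton tensor $d^\nabla(\rho-\frac\tau6g)$, seen as a vector-valued two-form, vanishes on $\Lambda^+$ (see \cite[Chapter 16]{Be}).

\subsection{Gradient Ricci almost solitons: the half harmonic condition}
The trace and the divergence of \eqref{eq:sol} give \cite{PRRS}
\begin{equation}\label{eq:basic}
\Delta f+\tau=4\lambda,\qquad \nabla\tau=2\Ric\nabla f+6\nabla\lambda .
\end{equation}
For Riemannian Ricci solitons, the eigenvector property in the next lemma and the formula for $\W^+$ in Lemma~\ref{le:system} are in \cite{WWW}.

\begin{lemma}\label{le:key}
A four-dimensional gradient Ricci almost soliton with $df\neq0$ satisfies $\dv\W^+=0$ if and only if there is a function $\mu$ such that $\Ric\nabla f=\mu\nabla f$ and
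\begin{equation}\label{eq:key}
\nabla f\hk\big(\Rm\omega-\tfrac\mu3\omega\big)=0\qquad\text{for all }\omega\in\Lambda^+ .
\end{equation}
In that case $\|\nabla f\|^2$, $\mu$, $\lambda$ and $\tau$ are locally functions of $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:sol}, \eqref{eq:basic} and the Ricci identity, the Cotton tensor is
\[
(\omega,Z)\mapsto\langle\Rm\omega,\nabla f\wedge Z\rangle-\tfrac13\langle\omega,\Ric\nabla f\wedge Z\rangle .
\]
Suppose that it vanishes for $\omega\in\Lambda^+$. If $\|\nabla f\|\ne0$, the choice $Z=\nabla f$ shows that $\Ric\nabla f$ is orthogonal to $\nabla f\hk\Lambda^+=\nabla f^\perp$. If $\|\nabla f\|=0$ on an open set, then $\hes_f\nabla f=0$ there. By continuity $\nabla f$ is an eigenvector everywhere, and the equivalence follows. The last assertion follows from $d\|\nabla f\|^2=2(\lambda-\mu)df$ and $d(\tau-6\lambda)=2\mu\,df$.
\end{proof}

\subsection{Frames on three-dimensional manifolds}\label{se:three}
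Consider an oriented three-manifold of signature $(+++)$ or $(+--)$, with connection $\bar\nabla$. In both signatures the cross product obeys the usual identities. For a self-adjoint endomorphism $S$ and any endomorphism $\Gamma$, define
\begin{align*}
(\curl S)(X\times Y)&=(\bar\nabla_XS)Y-(\bar\nabla_YS)X,\\
(\Gamma\diamond S)(X\times Y)&=[\Gamma X\times\,,S]Y-[\Gamma Y\times\,,S]X .
\end{align*}
Note that $\Gamma\diamond S=0$ if and only if the tensor $\mathcal T(X,Y,Z)=\langle[\Gamma X\times\,,S]Y,Z\rangle$ is totally symmetric. A frame with constant inner products determines $\Gamma$ by $\bar\nabla_Xe_i=\Gamma X\times e_i$. If $S$ has constant matrix in that frame, then $\curl S=\Gamma\diamond S$.

Let $\tr S=0$, and put $\sigma=\frac16\tr S^2$, $\delta=\det S$, so that $S^3=3\sigma S+\delta$. Then
\begin{equation}\label{eq:diamond}
\Id\diamond S=-3S,\qquad S\diamond S=3(S^2-2\sigma),\qquad (S^2-\sigma)\diamond S=0 .
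\end{equation}
Indeed, these polynomial identities need only be checked on complex diagonal matrices, for which $(\Gamma\diamond S)e_1=\{\gamma_2(s_3-s_1)+\gamma_3(s_2-s_1)\}e_1$.

Write the curvature as $\bar R(X,Y)Z=-\bar G(X\times Y)\times Z$, so that $\overline{\Ric}=\tr\bar G-\bar G$. If $\Gamma$ is constant and diagonal in a (possibly complex) orthonormal frame, then Milnor's formula \cite{Mi} gives $\overline{\Ric}\,e_1=2\gamma_2\gamma_3e_1$, that is, $\overline{\Ric}=2\adj\Gamma$.

In signature $(+--)$ we also use \emph{null frames} $\{\bk,\bmm,\bl\}$. Their non-zero inner products are $\langle\bk,\bl\rangle=1$, $\langle\bmm,\bmm\rangle=-1$, and $\bk\times\bmm=\bk$, $\bmm\times\bl=\bl$, $\bk\times\bl=\bmm$. Writing $\Gamma X=\alpha(X)\bk+\beta(X)\bmm+\nu(X)\bl$, one has
\begin{equation}\label{eq:null}
\bar\nabla\bk=-\beta\,\bk-\nu\,\bmm,\qquad \bar\nabla\bmm=\alpha\,\bk-\nu\,\bl,\qquad \bar\nabla\bl=\alpha\,\bmm+\beta\,\bl .
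\end{equation}
The $\bk$-, $\bmm$- and $\bl$-components of the vector-valued two-form
\[
-(\bmm\wedge\bl)\,\bar G\bk-(\bl\wedge\bk)\,\bar G\bmm-(\bk\wedge\bmm)\,\bar G\bl
\]
are, respectively,
\begin{equation}\label{eq:curv}
d\alpha+\alpha\wedge\beta,\qquad d\beta+\alpha\wedge\nu,\qquad d\nu+\beta\wedge\nu .
\end{equation}
We let $X\otimes Y$ act by $Z\mapsto\langle Y,Z\rangle X$, and put $X\odot Y=X\otimes Y+Y\otimes X$.

\subsection{Walker metrics and modified Riemannian extensions}\label{se:walker}
A neutral four-manifold with a parallel null plane field $\mathfrak D$ has local coordinates \cite{Wa} in which
\[
g=2\,dx^i\,dx_{i'}+a_{ij}\,dx^idx^j,\qquad \mathfrak D=\operatorname{span}\{\partial^1,\partial^2\},\qquad \partial^i=\partial/\partial x_{i'} .
\]
This form is preserved by changes of $(x^1,x^2)$, lifted as on a cotangent bundle, and by translations $x_{i'}\mapsto x_{i'}+\xi_i(x^1,x^2)$. Put $E_i=\partial_{x^i}-\frac12a_{ij}\partial^j$ and $\Gamma_{ij}^k=-\frac12\partial^ka_{ij}$. Then $\nabla dx^k=-\Gamma^k_{ij}dx^i\otimes dx^j$, and hence
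\begin{gather}
R(\partial^l,E_i)\partial^k=\tfrac12(\partial^l\partial^ka_{ij})\partial^j,\qquad \rho(\partial^i,\partial^j)=0,\qquad \rho(E_i,\partial^j)=\tfrac12\partial^j\partial^ka_{ik},\label{eq:W1}\\
\rho(E_i,E_j)=r_{ij}+r_{ji},\qquad r_{ij}=E_k\Gamma^k_{ij}-E_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}.\label{eq:W2}
\end{gather}
Let $D$ be a torsion-free connection, $\Phi$ a symmetric tensor and $\phi$ a function on a surface $\Sigma$. The \emph{modified Riemannian extension} $\phi\,\iota\Id\circ\,\iota\Id+g_D+\pi^*\Phi$ is the Walker metric on $T^*\Sigma$ with
\[
a_{ij}=\phi\,x_{i'}x_{j'}-2x_{k'}{}^D\Gamma^k_{ij}+\Phi_{ij}.
\]
The symmetric part of the Ricci tensor of $D$ is denoted by $\rho^D_{sym}$.

\section{Half harmonic gradient Ricci almost solitons}

If $f$ is constant on an open set, so is $\lambda$, by \eqref{eq:basic}. To prove Theorem~\ref{main} we may therefore assume that $df\neq0$, and that $\|\nabla f\|$ vanishes either nowhere or identically. We pass to open dense subsets whenever necessary.

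\subsection{Non-isotropic case}\label{se:non}
Replacing $g$ by $-g$ if needed, assume $\|\nabla f\|^2>0$. By Lemma~\ref{le:key}, locally $g=dt^2+g_t$ and $f=f(t)$, and the level hypersurfaces have one of the signatures of \S\ref{se:three}. Put $N=\partial_t$, denote $\nabla_N$ by a dot, and let $u=\dot f\neq0$. Write the shape operator as $A=\nabla N=h+S$ with $\tr S=0$, and define $p$ by
\begin{equation}\label{E0}
\dot u=(2p-h)u .
\end{equation}
Let $\star(X\times Y)=X\wedge Y$, and orient the levels so that the bivectors $\omega_X=N\wedge X-\star X$ are self-dual.

\begin{lemma}\label{le:system}
The pair $(g,f)$ is an almost soliton with $\dv\W^+=0$ if and only if $h$ depends only on $t$ and
\begin{align}
\dot S&=-(p+2h)S+S^2-2\sigma,\label{E1}\\
\curl S&=-pS+2(S^2-2\sigma),\label{E2}\\
\overline{\Ric}&=S^2+(h-p-u)S+2\{u(p-h)-\dot h-4\sigma\}.\label{E3}
\end{align}
In that case $\W^+\omega_X=\frac u2\,\omega_{SX}$, the eigenvalues of $S$ depend only on $t$, and $\lambda=\dot u-3\dot h-3h^2-6\sigma$. Moreover, $\dv\W^-=0$ if and only if $\curl S=0$.
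\end{lemma}
\begin{proof}
Put $K=-\dot A-A^2$ and $B=\curl A$, which is trace-free. The Riccati and Codazzi equations give
\[
\langle\Rm(N\wedge X),N\wedge Y\rangle=\langle KX,Y\rangle,\qquad \langle\Rm\star X,N\wedge Y\rangle=-\langle BX,Y\rangle .
\]
By the Gauss and Codazzi equations, \eqref{eq:sol} says that $B$ is self-adjoint and that
\begin{equation}\label{eq:gauss}
\lambda=\dot u+\tr K,\qquad \overline{\Ric}=\dot A+(3h-u)A+\lambda .
\end{equation}
Condition \eqref{eq:key} says that $K+B$ is scalar. Its analogue for $\Lambda^-$ says that $K-B$ is scalar.

Assume \eqref{eq:sol} and \eqref{eq:key}. Let $\langle GX,Y\rangle=\langle\Rm\star X,\star Y\rangle$. The Ricci operator on $N^\perp$ is $K-G+\tr G=\lambda-uA$. Under $X\mapsto\omega_X$, the operator $\W^+$ corresponds to the trace-free part of $\frac12(K+G+2B)=\frac12(G-K)+(K+B)$, which is $\frac12uS$.

Under the same identification, the connection of $\Lambda^+$ is $\nabla_N$ in the normal direction and $\bar\nabla_XY-AX\times Y$ in tangential directions. Also $N\hk\omega_Z=Z$ and $X\hk\omega_Z=X\times Z-\langle X,Z\rangle N$. The tangential part of \eqref{eq:div} is therefore the transpose of
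\[
\nabla_N(uS)+u(\curl S-A\diamond S)=0 .
\]
By \eqref{eq:diamond}, this is
\begin{equation}\label{eq:b1}
\dot S+(\dot u/u+3h)S-3(S^2-2\sigma)=-\curl S .
\end{equation}
In particular $\curl S$ is self-adjoint. Since $B$ is self-adjoint and $\curl(h\Id)$ is skew, $h$ is constant on the levels and $B=\curl S$. The condition that $K+B$ be scalar becomes
\begin{equation}\label{eq:b2}
\dot S+2hS+S^2-2\sigma=\curl S .
\end{equation}
Equations \eqref{eq:b1} and \eqref{eq:b2} are equivalent to \eqref{E1} and \eqref{E2}, and then \eqref{eq:gauss} becomes \eqref{E3}. Since $\lambda$ is a function of $t$, so is $\sigma$. The same holds for $\delta$, because \eqref{E1} gives
\begin{equation}\label{eq:sigma}
\dot\sigma=-2(p+2h)\sigma+\delta .
\end{equation}
Conversely, \eqref{E1}--\eqref{E3} imply \eqref{eq:gauss}, \eqref{eq:b2} and the self-adjointness of $B$, so Lemma~\ref{le:key} applies.
\end{proof}

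We may assume that the Jordan type of $S$ is constant. If $S=0$, then $g$ is a warped product, and \eqref{E3} gives family (O).

For $S\neq0$, choose on one level a frame with constant inner products in which $S$ has constant matrix, and extend it by parallel transport along $N$. The frame is complex if $S$ has non-real eigenvalues. By \eqref{E1}, the matrix of $S$ depends only on $t$. Let $\Gamma$ be the connection endomorphism of this frame. By \eqref{E2} and \eqref{eq:diamond},
\begin{equation}\label{eq:Xi}
\Gamma=\tfrac p3+\tfrac23S+\Xi,\qquad \Xi\diamond S=0 .
\end{equation}
From now on, $\mathcal T$ is the totally symmetric tensor attached to $\Xi$ in \S\ref{se:three}. The tangential part of $R(N,X)e_i$ gives $\dot\Gamma+\Gamma A=B$. Using \eqref{E1} and \eqref{E2}, this becomes
\begin{equation}\label{eq:Xidot}
\dot\Xi+\Xi A=\tfrac23S^2+\tfrac23(h-p)S-\tfrac13(\dot p+ph+8\sigma).
\end{equation}

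\begin{lemma}\label{le:exclude}
On no open set does $S$ have three distinct complex eigenvalues, or a double non-zero eigenvalue with a non-trivial Jordan block.
\end{lemma}
\begin{proof}
Call these possibilities types I and II. In both, $\Id$, $S$, $S^2$ are linearly independent and $\Xi$ is determined by $\mathcal T$. By \eqref{eq:sigma} we may assume $\sigma\neq0$.

In type I one has $\mathcal T(\cdot,e_i,e_i)=0$ in an eigenframe, so only $\mathcal T(e_1,e_2,e_3)$ can be non-zero. By \eqref{eq:diamond}, $\Xi=r(S^2-\sigma)$ for a function $r$.

In type II use a null frame with $S=-s-3s\,\bmm\otimes\bmm+\eta\,\bk\otimes\bk$ and $s\eta\neq0$. If $\alpha,\beta,\nu$ denote for a moment the components of $\Xi$, then
\[
\mathcal T=-2\eta\,\beta\otimes\bk\otimes\bk-(3s\alpha+\eta\nu)\otimes(\bk\odot\bmm)+3s\,\nu\otimes(\bl\odot\bmm).
\]
This vanishes when the last two arguments are $(\bk,\bk)$, $(\bmm,\bmm)$ or $(\bk,\bl)$. Total symmetry gives $\mathcal T(\cdot,\bk,\bmm)=0$, so $\nu=0$ and only $\mathcal T(\bl,\bl,\bmm)$ and $\mathcal T(\bl,\bl,\bl)$ survive. The space of solutions is therefore at most two-dimensional, and $\Xi=r(S^2-\sigma)+\beta_0\,\bmm\otimes\bk$.

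The last term contributes only a multiple of $\bmm\otimes\bk$ to \eqref{eq:Xidot}. The term $r(S^2-\sigma)$ contributes
\[
\{\dot r-(2p+3h)r\}(S^2-\sigma)+4r\sigma S+2r\delta .
\]
Thus, in both types,
\begin{equation}\label{eq:r}
\dot r=(2p+3h)r+\tfrac23,\qquad 6r\sigma=h-p,\qquad \dot p=-ph-6\sigma-6r\delta .
\end{equation}
In particular $r$ depends only on $t$. Differentiating the middle equation and using \eqref{eq:sigma} gives
\begin{equation}\label{eq:hdot}
\dot h=-h^2-2\sigma .
\end{equation}

\emph{Type I.} Here $\Gamma$ is diagonal and constant on each level. Using $6r\sigma=h-p$, one finds
\[
\tfrac12\overline{\Ric}=\adj\Gamma=\Big(\frac49-\frac{rh}3\Big)S^2+\Big(r^2\delta+\frac{h-3p}9\Big)S+\frac{h^2}9-\frac23r\delta-\frac43\sigma .
\]
Compare this with \eqref{E3}. The coefficient of $S^2$ gives $6rh=-1$, and hence $\sigma=h(p-h)$. The coefficient of $S$ gives
\[
u=\frac79h-\frac13p-\frac{\delta}{18h^2}.
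\]
With \eqref{eq:hdot}, the constant term gives $u(p-h)=-2hu$. Therefore $p=-h$, $\sigma=-2h^2$ and $\dot h=3h^2$. The last equation in \eqref{eq:r} now gives $\delta=-16h^3$, so $u=2h$. Then $\dot u=3hu$, whereas \eqref{E0} says $\dot u=-3hu$. This is impossible, since $hu\neq0$.

\emph{Type II.} Now $\sigma=s^2$ and $\delta=2s^3$. Put $\gamma=\frac13(p-2s)$, $q=3s$ and $w=h-p+s$. The components of $\Gamma$ are
\[
\nu=\gamma\bk,\qquad \alpha=\gamma\bl+\alpha_0\bk,\qquad \beta=-\gamma_*\bmm+\beta_0\bk,
\]
where $\alpha_0=\eta(q-w)/q$ and $\gamma_*=\gamma+\frac12(q+w)$ depend only on $t$. By \eqref{eq:null},
\[
d\nu+\beta\wedge\nu=-\gamma^2\,\bk\wedge\bmm,\qquad d\alpha+\alpha\wedge\beta=-\gamma^2\,\bmm\wedge\bl-2\gamma_*\alpha_0\,\bk\wedge\bmm .
\]
Hence the $\bmm$-component of $\overline{\Ric}\,\bmm$ is $2\gamma^2$, and the $\bk$-component of $\overline{\Ric}\,\bl$ is $-2\gamma_*\alpha_0$. Comparison with \eqref{E3} and \eqref{eq:hdot} yields
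\begin{equation}\label{eq:II}
uw=(w+2\gamma)(w+4\gamma+q),\qquad uq=(w+2\gamma)(q-w).
\end{equation}
As $uq\neq0$, it follows that $q\neq w$ and $q^2+4q\gamma+w^2=0$. Equations \eqref{E1}, \eqref{eq:r} and \eqref{eq:hdot} give
\[
\dot q=-q(q+2w+9\gamma),\quad \dot\gamma=\gamma(q-w-3\gamma),\quad \dot w=-w^2-3w\gamma-2q\gamma .
\]
Differentiating the quadratic relation, we get $q^2+6q\gamma+12\gamma^2+w(q+4\gamma)=0$. Eliminating $\gamma$ leaves
\[
(w-q)^2(3w^2+2wq+q^2)=0,
\]
which has no real solution with $w\neq q$.
\end{proof}

It remains to consider diagonalizable $S$ with a double eigenvalue, and nilpotent $S$.

\begin{lemma}\label{le:D}
The solutions of \eqref{E0}--\eqref{E3} for which $S$ is diagonalizable with eigenvalues $2s,-s,-s$, $s\neq0$, are locally those of family {\rm(D)}.
\end{lemma}
\begin{proof}
Let $e$ be an eigenvector for $2s$ with $\langle e,e\rangle=\epsilon=\pm1$. The tensor $\mathcal T$ vanishes when its last two arguments lie in the same eigenspace. Among three eigenvectors two always do, so $\mathcal T=0$. By \eqref{eq:Xi},
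\[
\bar\nabla_Xe=\gamma X\times e,\qquad p=2s+3\gamma .
\]
Thus $e$ is a Killing field of constant length and constant twist on each level. Since $\mathcal L_NS=\dot S$, the flow of $N$ preserves the eigenspaces of $S$. Hence
\[
g=dt^2+\epsilon\varphi_1(t)^2\theta^2+\varphi_2(t)^2g_\Sigma,\qquad d\theta=n\operatorname{vol}_\Sigma,\qquad \gamma=\frac{n\varphi_1}{2\varphi_2^2}.
\]
We may take $n\in\{0,1\}$ after rescaling $\theta$ and, if necessary, reversing $t$. The eigenvalues of $\overline{\Ric}$ are $2\gamma^2$ on $e$ and $\varkappa\varphi_2^{-2}-2\gamma^2$ on $e^\perp$, where $\varkappa$ is the curvature of $g_\Sigma$. By \eqref{E3}, $\varkappa$ is constant.

Conversely, any such metric has $\curl S=-3\gamma S$, so \eqref{E2} is equivalent to $p=2s+3\gamma$. Put $a_i=\dot\varphi_i/\varphi_i$, so that $3s=a_1-a_2$ and $3h=a_1+2a_2$. The other equations become
\begin{gather}
\dot u/u=a_1-2a_2+6\gamma,\qquad \dot s/s=-a_1-a_2-3\gamma,\label{eq:D1}\\
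4\gamma^2-\varkappa\varphi_2^{-2}=3s(a_2-3\gamma-u),\qquad
\dot a_2=3sa_2-\gamma^2-u(a_2-3\gamma).\label{eq:D2}
\end{gather}
Choose $\ell>0$ with $\dot\ell=2\gamma\ell$, and define $\psi^2=\ell\varphi_2^{-2}$, $F=\ell\varphi_1^2\psi^2$ and $dx=\varphi_1\psi^2dt$. Then $\ell'=n$, so we may take $\ell=1$ or $\ell=x$. The metric has the form \eqref{eq:D}, with $\dot x^2=\psi^2F/\ell$ and
\[
\frac{a_2}{\dot x}=\frac n{2\ell}-\frac{\psi'}\psi,\qquad \frac\gamma{\dot x}=\frac n{2\ell},\qquad \frac{3s}{\dot x}=\frac{\ell F'-2nF}{2\ell F}.
\]
The first equation in \eqref{eq:D1} integrates to $f'=c\ell^2$. The second says that $s\varphi_1\varphi_2\ell^{3/2}$ is constant, that is, $\psi$ is a constant multiple of $\ell F'-2nF$. After a homothety this constant is $1$.

The first equation in \eqref{eq:D2} now becomes $F''+c\ell\psi=2\varkappa$. The second becomes
\begin{equation}\label{eq:psi}
\psi''+c\,\ell\,(\ell\psi)'=0,
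\end{equation}
which follows from the first because $\psi''=\ell F'''$.
\end{proof}

\begin{remark}\label{re:D}
The formulas in the proof give
\begin{gather}
\|\nabla f\|^2=c^2\ell^3F\psi^2,\qquad us=\frac{c\,\psi^3}6,\qquad \gamma s=\frac{\ell'\psi^3}{12\ell^3},\label{eq:inv}\\
\lambda=\frac{3\psi'}{2\ell}(F'\psi-2F\psi')+c\psi\Big\{\frac12(\ell F'-3\ell'F)\psi-2\ell F\psi'\Big\}.\label{eq:lambda}
\end{gather}
In particular $\dv\W^-=0$ exactly when $\ell=1$. In Riemannian signature $\psi^2g$ is a K\"ahler metric of Calabi type with scalar curvature $c\psi$. This agrees with Derdzi\'nski's theorem \cite{De} that a metric with divergence-free, degenerate, non-zero $\W^+$ is conformally K\"ahler. Almost solitons conformal to such K\"ahler metrics were considered, without the half harmonic condition, in \cite{Ma}.
\end{remark}

The coordinates in the next proof are of Kundt type; compare \cite{CPS} for their use in dimension three.

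\begin{lemma}\label{le:nil}
The solutions of \eqref{E0}--\eqref{E3} with $S\neq0$ and $S^2=0$ are generically those of family {\rm(N)}. The solutions with $S^2\neq0$, $S^3=0$ and $d\lambda\neq0$ are generically those of family {\rm(III)}.
\end{lemma}
\begin{proof}
Write $g_t=\varphi(t)^2\hat g_t$ with $\dot\varphi=h\varphi$, and put
\[
a=\varphi p,\qquad b=\varphi^2(h-p-u),\qquad \varkappa=\varphi^2\{u(p-h)-\dot h\}.
\]
In terms of $\hat g_t$, equations \eqref{E2} and \eqref{E3} read
\begin{equation}\label{eq:hat}
\curl S=-aS+2\varphi S^2,\qquad \bar G=\varkappa-bS-\varphi^2S^2 .
\end{equation}

\emph{Coordinates.} On a level $t=t_0$, take a null frame with $S=\pm\bk\otimes\bk$ or $S=\bk\odot\bmm$, and let $\nu$ be the $\bl$-component of $\Xi$. In the first case $\mathcal T(X,\bmm,\bl)=\pm\nu(X)$ and $\mathcal T(\bl,X,\bmm)=0$ for $X\perp\bk$. In the second case
\[
\mathcal T(\cdot,\bk,\bmm)=0,\qquad \mathcal T(\bk,\bmm,\bmm)=-2\nu(\bk),\qquad \mathcal T(\bmm,\bk,\bl)=-\nu(\bmm).
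\]
So in both cases $\nu$ vanishes on $\bk^\perp$. By \eqref{eq:Xi} and \eqref{eq:null}, $\bar\nabla_X\bk$ is parallel to $\bk$ for $X\perp\bk$. Hence $\bk^\perp$ is tangent to totally geodesic surfaces $z=\text{const}$, on which the metric is $-dx^2$ for a function $x$.

We now change the null frame, keeping the direction of $\bk$, so that $\bk=dz$ and $\bmm=dx$. Write
\[
d\bl=2j\,\bmm\wedge\bl+P\,\bk\wedge\bmm+Q\,\bk\wedge\bl .
\]
The connection forms of this frame are
\begin{equation}\label{eq:forms}
\nu=j\bk,\qquad \beta=j\bmm+Q\bk,\qquad \alpha=-j\bl+P\bk .
\end{equation}
By \eqref{eq:hat}, $\bar G-\varkappa$ takes values in $\bk^\perp$. The last expression in \eqref{eq:curv} then gives $dj\equiv(\varkappa-j^2)dx$ modulo $dz$. Near a generic point, a translation of $x$ by a function of $z$ makes $j$ a function of $x$ alone. Let $J'=jJ$, $J>0$, so that $J''=\varkappa J$. The form $J^{-2}\bl$ is closed on each surface $z=\text{const}$, so $\bl\equiv J^2dv$ modulo $dz$ for a function $v$.

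Extend $x,z,v$ constantly along $N$. In these coordinates, \eqref{E1} shows that $S(t)$ is a combination of $S(t_0)$ and $S(t_0)^2$ with coefficients depending only on $t$. Since $\partial_t\hat g_t=2\hat g_t(S\cdot,\cdot)$, we obtain
\begin{gather*}
\hat g_t=2\,dz\,\bl-dx^2,\qquad \bl=J^2dv+E\,dx+\tfrac12H\,dz,\\
S=\xi\,\bk\odot\bmm+\eta\,\bk\otimes\bk,\qquad 2\xi=E_t,\qquad 2\eta=H_t .
\end{gather*}
At $t_0$ one has $(\curl S)\bk=-J^{-2}\xi_v\bk$, which must vanish. Hence $\xi_v=E_v=0$ for all $t$.

\emph{The equations.} Put $\partial_1=J^{-2}\partial_v$ and $\partial_2=\partial_x-E\partial_1$. Then \eqref{eq:forms} holds on every level, with
\[
Q=-\tfrac12\partial_1H,\qquad P=jH+E_z-\tfrac12\partial_2H .
\]
From \eqref{eq:null} and \eqref{eq:curv} we get $(\curl S)\bk=0$, $\bar G\bk=(j'+j^2)\bk$, and
\begin{align*}
(\curl S)\bmm&=(\partial_1\eta-j\xi)\bk,\\
(\curl S)\bl&=-(\xi_x+j\xi)\bmm+(\xi_z-\partial_2\eta-Q\xi+j\eta)\bk,\\
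\bar G\bmm&=(j^2-\partial_1Q)\bmm-(\partial_1P)\bk,\\
\bar G\bl&=(j'+j^2)\bl+(\partial_2Q)\bmm+(\partial_2P)\bk .
\end{align*}
Note that $S^2=-\xi^2\bk\otimes\bk$, that $\bar G$ is self-adjoint, and that the vector $\bmm=-\partial_2$ has $t$-derivative $2\xi\bk$ in these coordinates. Thus \eqref{E1} and \eqref{eq:hat} amount to the constancy of $\varkappa=j'+j^2$ together with
\begin{gather}
\xi_t=-(p+2h)\xi,\qquad \eta_t=-(p+2h)\eta-3\xi^2,\label{N1}\\
\xi_x=(a-j)\xi,\quad \partial_1\eta=(a+j)\xi,\quad
\partial_2\eta=(a+j)\eta+\xi_z-Q\xi+2\varphi\xi^2,\label{N2}\\
\partial_1Q=j^2-\varkappa,\qquad \partial_2Q=-b\xi,\qquad \partial_2P=-b\eta+\varphi^2\xi^2 .\label{N3}
\end{gather}
Comparing the mixed derivatives in $t$ and $x$ of $\log|\xi|$, or of $\log|\eta|$ if $\xi=0$, shows that $a$ is constant.

\emph{The case $\xi=0$.} Here $E=0$ and $\eta_v=0$. The first two equations in \eqref{N3} give
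\[
H=J^2(\varkappa_0v^2-2Q_0(z)v)+J\Theta(t,x,z).
\]
Replacing $z$ by $\tilde z$ with $\tilde z''=Q_0\tilde z'$, and $v$ by $v/\tilde z'$, removes $Q_0$. Now $2P=J'\Theta-J\Theta_x$, and the last equation in \eqref{N3} is $\Theta_{xx}-\varkappa\Theta=b\,\Theta_t$.

Put $\psi=1/\varphi$ and $dy=\psi\,dt$, so that $h=-\psi'$, $p=a\psi$ and $u=\psi f'$. Then \eqref{E0} gives $f'=ce^{2ay}$, and the definition of $\varkappa$ is the equation for $\psi$ in (N). Equations \eqref{N1} and \eqref{N2} give $\Theta_y=\chi(z)e^{a(x-y)}\psi$. Since $b=-\psi^{-2}\{\psi'+(a+f')\psi\}$, this is exactly family (N).

\emph{The case $\xi\neq0$.} Apply $\partial_t+p+2h$ to the last equation in \eqref{N2}, using $[\partial_t,\partial_2]=-2\xi\partial_1$ and $Q_t=-\partial_1\eta$. The result is
\[
2\xi^2(3j-2a+\dot\varphi)=0 .
\]
So $j$ and $\dot\varphi$ are constant, and the definition of $\varkappa$ becomes
\[
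j^2=\varphi u(a-\dot\varphi)+\dot\varphi^2 .
\]
If $a=\dot\varphi$, then $j=a/3$ and $j^2=a^2$. Hence $p=h=0$, $u$ is constant and $\lambda=0$, which is excluded. Therefore $\varphi u$ is constant, and \eqref{E0} gives $p=0$. It follows that $\dot\varphi\neq0$, $j=-\dot\varphi/3$ and $u=\frac89h$.

Choose the origin and direction of $t$ and the scale of $\varphi$ so that $\varphi=3t>0$. Then $f=\frac89\log t$, $J=e^{-x}$, $\varkappa=1$ and $b=t$. The first equations in \eqref{N1} and \eqref{N2} give $\xi=\xi_0(z)e^xt^{-2}$. Reparametrizing $z$ and rescaling $v$, we make $\xi_0=1$. Adding a function of $(x,z)$ to $v$, we make $E=-2e^x/t$.

The second equations in \eqref{N1} and \eqref{N2}, and the first two in \eqref{N3}, now give
\begin{gather*}
\eta=3e^{2x}t^{-3}+(\eta_0-e^{-x}v)t^{-2},\qquad Q=c_0(z)-e^xt^{-1},\\
H=-3e^{2x}t^{-2}-2(\eta_0-e^{-x}v)t^{-1}-2c_0e^{-2x}v+H_0,
\end{gather*}
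where $\eta_0$ and $H_0$ are functions of $(x,z)$. The last equation in \eqref{N2} reduces to $\partial_x\eta_0+\eta_0=-c_0e^x$. After adding a function of $z$ to $v$, we have $\eta_0=-\frac12c_0e^x$. Then
\[
P=4e^{2x}t^{-2}+(\tfrac12c_0e^x-e^{-x}v)t^{-1}-H_0-\tfrac12\partial_xH_0,
\]
and the last equation in \eqref{N3} reduces to $\partial_x^2H_0+2\partial_xH_0=0$. This is family (III). Every equation in \eqref{N1}--\eqref{N3} has been imposed, so the converse also holds.
\end{proof}

Lemmas \ref{le:system}, \ref{le:exclude}, \ref{le:D} and \ref{le:nil} prove Theorem~\ref{main}-(1) and its converse.

\begin{remark}
In (N), the two equations for $\Theta$ are compatible by the equation for $\psi$, and
\[
\lambda=3\psi\psi''-3\psi'^2+f'\psi(\psi'+2a\psi).
\]
The derivative of this function at a zero of $\psi$ is $4f'\psi'^2\ne0$, so (N) contains proper examples. Its Weyl tensor is harmonic only if $a=0$. In (III) one has $\lambda=-\frac8{9t^2}=\frac16\tau$ and $\curl S=2S^2\neq0$. These metrics are therefore steady $\frac16$-Einstein solitons with non-harmonic Weyl tensor.
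\end{remark}

\subsection{Isotropic case}\label{se:iso}
Complete $L=\nabla f$ to a frame $\{L,U,V,T\}$ whose non-zero inner products are $g(L,V)=g(U,T)=1$. Interchanging $U$ and $T$ if necessary, $\Lambda^+$ is spanned by
\[
\omega_1=L\wedge T,\qquad \omega_2=L\wedge V+T\wedge U,\qquad \omega_3=U\wedge V .
\]
Then $\langle\omega_1,\omega_3\rangle=-1$, $\langle\omega_2,\omega_2\rangle=-2$, and
\[
L\hk\omega_1=0,\qquad L\hk\omega_2=-L,\qquad L\hk\omega_3=-U .
\]
In \cite{BGV}, the vanishing of one half of $\W$ gives a parallel null plane field algebraically. Here $\W^+$ could a priori be of type III, and excluding this takes a further differentiation.

\begin{lemma}\label{le:walker}
Let $(M,g,f)$ be isotropic, with $\dv\W^+=0$ and $d\lambda\neq0$. Then $\lambda=\frac14\tau=\frac32Ce^{-f}$ for a constant $C\neq0$, and $\mathfrak D=\operatorname{span}\{L,U\}$ is parallel. Moreover, $\Hes_f(T,T)=0$ wherever $\W^+\ne0$.
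\end{lemma}
\begin{proof}
We have $\hes_fL=0$ and $\mu=\lambda$. By Lemma~\ref{le:key}, $\Delta f=4\lambda-\tau$ is a function of $f$, so $L(\Delta f)=0$. The Bochner formula for $\|\nabla f\|^2=0$ then gives $\tr(\hes_f^2)=0$.

Let $\hes^0$ be the trace-free part of $\hes_f$, acting on bivectors as a derivation. For $\omega\in\Lambda^+$,
\[
\Rm\omega=\W^+\omega+\tfrac\tau{12}\omega-\tfrac12\hes^0\cdot\,\omega,\qquad
L\hk(\hes^0\cdot\,\omega)=(\hes^0-\tfrac14\Delta f)(L\hk\omega).
\]
Since $L\hk\Lambda^+=\mathfrak D$, condition \eqref{eq:key} shows that $\hes_f$ preserves $\mathfrak D$. Being self-adjoint, it has eigenvalues $0,0,\varsigma,\varsigma$, and $\tr(\hes_f^2)=0$ forces $\varsigma=0$. Hence $\tau=4\lambda$, and \eqref{eq:basic} gives $d\lambda=-\lambda\,df$.

Write $\hes_fU=\frac b2L$. Now \eqref{eq:key} reads $L\hk\W^+\omega=\frac12\hes_f(L\hk\omega)$. As $\W^+$ is self-adjoint and trace-free, this means
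\[
\W^+=-\tfrac b4\,\omega_1\odot\omega_2+\eta\,\omega_1\otimes\omega_1
\]
for a function $\eta$. Put $\nu=\Hes_f(T,\cdot)$, $\zeta=g(\nabla T,U)$, $\beta=\Hes_f(V,\cdot)+\zeta$ and $\alpha=g(\nabla U,V)$. Then
\[
\nabla\omega_1=\beta\,\omega_1-\nu\,\omega_2,\qquad \nabla\omega_2=2\nu\,\omega_3-2\alpha\,\omega_1,
\]
and \eqref{eq:div} gives
\begin{equation}\label{eq:GS}
b\,\nu\hk\omega_1=0,\qquad (db+b\beta)\hk\omega_1-2b\,\nu\hk\omega_2+4\eta\,\nu\hk\omega_1=0 .
\end{equation}
As in the Goldberg--Sachs theorem, it follows that $\nu\hk\omega_1=0$ where $\W^+\neq0$, first on a dense subset and then by continuity. This says that $\Hes_f(T,T)=0$.

Suppose that $b\neq0$ on an open set, and rescale $U$ and $T$ so that $b=1$. Since $\Hes_f$ vanishes on $L^\perp\times L^\perp$, we can write
\[
2\Hes_f=df\otimes\vartheta+\vartheta\otimes df,\qquad \vartheta(L)=0,\quad \vartheta(U)=1,\quad \vartheta(T)=a .
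\]
Then $\nu=\frac a2L$, and the second equation in \eqref{eq:GS} gives $\zeta(L)=0$ and $\zeta(T)=\frac a2$.

For $Y,Z\in L^\perp$ one has $\nabla_YT\equiv\zeta(Y)T$ and $\nabla_YU\equiv-\zeta(Y)U$ modulo $L$. The Ricci identity for $g(R(Y,V)L,Z)$ gives
\[
(\nabla_Y\vartheta)(Z)=\tfrac12\vartheta(Y)\vartheta(Z)+2\langle\Rm(Y\wedge V),Z\wedge L\rangle .
\]
Taking $Y=Z=U$ and using \eqref{eq:key} for $\omega_3$, we get $\zeta(U)=\frac12$. Taking $Z=T$ and using $\Rm\omega_1=\frac\lambda3\omega_1$, we get
\[
L(a)=0,\qquad T(a)=a^2,\qquad U(a)=a+\tfrac23\lambda .
\]
Now $[T,U]\equiv-\frac a2U-\frac12T$ modulo $L$, and $T(\lambda)=0$. Applying this bracket to $a$ yields
\[
-a^2-\tfrac43a\lambda=-a^2-\tfrac13a\lambda .
\]
Since $\lambda\neq0$, we obtain $a=0$, which contradicts the formula for $U(a)$.

Thus $b=0$ and $\hes_f$ vanishes on $\mathfrak D$. Therefore $\nabla L$ and $\nabla U$ are orthogonal to $L$ and $U$, and $\mathfrak D=\mathfrak D^\perp$ is parallel.
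\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-{\rm(2)} and of its converse]
The function $f$ is constant along $\mathfrak D$, so there are Walker coordinates with $x^1=f$. We may take $(L,U,V,T)=(\partial^1,\partial^2,E_1,E_2)$. Then $\Lambda^+$ consists of the trace-free combinations of the bivectors $\partial^l\wedge E_i$. Put $\phi=Ce^{-x^1}=\frac23\lambda$ and $\hat a_{ij}=a_{ij}-\phi\,x_{i'}x_{j'}$.

By \eqref{eq:W1}, the components of \eqref{eq:sol} with an argument in $\mathfrak D$ amount to $\partial^j\partial^k\hat a_{ik}=0$. Given these, \eqref{eq:key} amounts to $\partial^l\partial^1\hat a_{ij}=0$. Together they say that $\partial^2\partial^2\hat a_{11}$ is the only second derivative along $\mathfrak D$ that can be non-zero, and that it is independent of $x_{1'}$. Hence
\[
g=\phi\,\iota\Id\circ\,\iota\Id+g_D+\pi^*\Phi+\Theta(x^1,x^2,x_{2'})(dx^1)^2,
\]
and $\W^+=0$ if and only if $\partial^2\partial^2\Theta=0$. It remains to impose \eqref{eq:sol} on the pairs $(E_i,E_j)$.

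If $\W^+=0$, we absorb $\Theta$ into $D$ and $\Phi$. Then \eqref{eq:W2} gives, as in \cite{BGV},
\[
(\Hes_f+\rho-\lambda g)(E_i,E_j)=\big(\Hes^D_{x^1}+2\rho^D_{sym}-\tfrac\phi2\Phi\big)_{ij}.
\]
This is the case $\Psi=0$.

Let $\W^+\neq0$. By Lemma~\ref{le:walker}, ${}^D\Gamma^1_{22}=0$. A translation by $\xi_i$ along the fibers changes ${}^D\Gamma^k_{ij}$ by $-\frac\phi2(\delta_i^k\xi_j+\delta^k_j\xi_i)$. First choose $\xi_2$ so that ${}^D\Gamma^1_{12}=0$. Next take for $x^2$ an affine parameter on the $D$-geodesics $x^1=\text{const}$, so that ${}^D\Gamma^2_{22}=0$. Finally choose $\xi_1$ so that ${}^D\Gamma^2_{12}=0$. Now $\partial_{x^2}$ is $D$-parallel.

Write $(x^2,x_{1'},x_{2'})=(z,v,q)$, and absorb the terms ${}^D\Gamma^2_{11}$ and $\Phi_{11}$ into $\Theta$. With $\Upsilon=-{}^D\Gamma^1_{11}$, we have
\[
a_{11}=\phi v^2+2\Upsilon v+\Theta,\qquad a_{12}=\phi vq+\Phi_{12},\qquad a_{22}=\phi q^2+\Phi_{22}.
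\]
By \eqref{eq:W2}, the $(E_2,E_2)$-component of \eqref{eq:sol} is $\Phi_{22}=0$. The other two components are then
\begin{equation}\label{eq:Theta}
\tfrac\phi2\Phi_{12}=\Upsilon_z,\qquad \Theta_{qz}-\tfrac\phi2(q^2\Theta_{qq}+q\Theta_q-\Theta)=\Upsilon .
\end{equation}
Differentiating the second equation in $q$ gives
\[
(\partial_z-\tfrac\phi2q^2\partial_q)(q^3\Theta_{qq})=0 .
\]
So, where $q\neq0$, the function $q^3\Theta_{qq}$ depends only on $x^1$ and $w=z-2/(\phi q)$.

For any $\Psi(x^1,w)$, the function $q\Psi$ solves the homogeneous version of the second equation in \eqref{eq:Theta}, and $q^3(q\Psi)_{qq}=4\phi^{-2}\Psi_{ww}$. Hence $\Theta$ solves \eqref{eq:Theta} if and only if it is the sum of some $q\Psi$ and a solution that is affine in $q$. The affine solution corresponds to a metric with $\W^+=0$ and $\partial_{x^2}$ parallel, already described above. This proves both directions.
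\end{proof}

\subsection{Complete Riemannian case}\label{se:global}
Properness was not used in Lemmas \ref{le:system}, \ref{le:exclude} and \ref{le:D}. In Riemannian signature $S$ is diagonalizable, and having three distinct eigenvalues is an open condition. So (D) holds near \emph{every} point at which $df\neq0$ and $\W^+\neq0$. The distance along the gradient lines is $\int\sqrt{\ell/F}\,|\psi|^{-1}dx$.

\begin{lemma}\label{le:ends}
Let $I$ be a maximal interval on which $\ell>0$, $F>0$ and $\psi\neq0$. An end that violates $(*)$ is at finite distance, and $f$ or the curvature is unbounded there. An end that satisfies $(*)$ is at infinite distance, unless it is a simple zero of $F$ with $\ell>0$. At most one end is such a zero.
\end{lemma}
\begin{proof}
The last assertion follows from $(F/\ell^2)'=\psi/\ell^3\neq0$. At a finite end with $\ell>0$, either $\psi=0$ and the integral diverges, or $F=0$ and $F'=\psi/\ell\neq0$.

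Let $\ell=x$ and consider the end $x=0$. If $F(0)=0$, then $F$ and $\psi$ are $O(x)$, and the integral diverges. Otherwise $\psi(0)\neq0$ and the integral converges. In that case the curvature component $\curl S=-3\gamma S$ is unbounded, by \eqref{eq:inv}.

At an infinite end $f$ is unbounded. If $\psi$ is bounded, then $F/\ell=O(|x|)$ and the integral diverges. Suppose that $\psi$ is unbounded. We claim that it grows at least exponentially. For $\ell=1$ this is clear from $\psi'+c\psi=2\varkappa$. For $\ell=x$, equation \eqref{eq:psi} reads
\begin{equation}\label{eq:mono}
(e^f|\psi|')'=-c\,x\,e^f|\psi|,\qquad f=\tfrac c3x^3 .
\end{equation}
If $c>0$, then $|\psi|'\leq\text{const}\cdot e^{-f}$ and $\psi$ is bounded. So $c<0$. As $|\psi|'$ is positive somewhere, \eqref{eq:mono} bounds it below from there on by a positive multiple of $e^{-f}$. This proves the claim. Since $F>0$ and $(F/\ell^2)'=\psi/\ell^3$, the function $F/\ell^2$ must increase towards the end, and the integral converges.
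\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $M_*$ be the set where $df\neq0$ and $\W^+\neq0$.

Suppose first that $M_*$ is empty. Then (O) holds where $df\neq0$, so $\W=0$ there. On the interior of the critical set of $f$ the metric is Einstein. Hence $\dv\W=0$ on a dense set, and so on $M$. The Weitzenb\"ock formula for harmonic $\W^\pm$ (see \cite{De,Be}) bounds $|\nabla^*\nabla\W^\pm|$ locally by a multiple of $|\W^\pm|$. By Aronszajn's theorem \cite{Ar}, $\W$ vanishes identically if it vanishes on an open set. So either $f$ is constant and $g$ is Einstein, or $\W=0$.

Now let $M_*$ be non-empty, and let $\mathcal N$ be a component of a level set of $f$ in $M_*$. The functions $\|\nabla f\|$ and $|\W^+|$ are constant on $\mathcal N$, so $\mathcal N$ is closed in $M$, and hence complete. Its universal cover $P$ is complete and locally isometric to the homogeneous space $\varphi_1^2\theta^2+\varphi_2^2g_\Sigma$. It is therefore a principal $\mathbb R$- or $S^1$-bundle over the complete simply connected surface $\Sigma$ of curvature $\varkappa$.

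The functions $u$, $a_1$, $a_2$, $\gamma$ and $\varkappa\varphi_2^{-2}$ are constant on $\mathcal N$. Along normal geodesics in $M_*$ they satisfy an autonomous system, by \eqref{eq:D1} and \eqref{eq:D2}. So one solution $F$ of \eqref{eq:F} describes the metric along all these geodesics for as long as they stay in $M_*$. By \eqref{eq:inv}, they do so while $x$ lies in the maximal interval $I$. The normal exponential map thus gives a local isometry $I\times P\to M$ that preserves $f$. Completeness of $M$ and Lemma~\ref{le:ends} imply $(*)$.

If both ends are at infinite distance, then $I\times P$ is complete, and the local isometry is a covering.

Otherwise exactly one end is at finite distance. It is reached at a time $t_0$ with $\varphi_1=0$, $\dot\varphi_1\neq0$ and $\varphi_2\neq0$. The Jacobi fields of the normal exponential map are $\varphi_1$ times a parallel field in the fiber direction, and $\varphi_2$ times parallel fields in the horizontal directions. Hence the end-point map $P\to M$ at time $t_0$ factors through an immersion of $\Sigma$. Since $\dot\varphi_1\neq0$, the arrival velocity maps each fiber of $P$ with constant non-zero speed onto the corresponding unit normal circle. The normal exponential map of this immersion therefore pulls $g$ back to \eqref{eq:D} away from the zero section, and it is non-singular along the zero section. The resulting metric on the normal bundle is smooth, which fixes the period of $\theta$, and it is complete. So it is a model, and it covers $M$.

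In both cases $f$ is strictly monotone in $x$ and omits its limiting value at an end of infinite distance. Thus $f(M)$ is not compact, and neither is $M$.

Conversely, near a simple zero $x_0$ of $F$ with $\ell(x_0)>0$, let $r$ be the distance to $x_0$ for $\ell\,dx^2/F$. Then $x$ is a smooth function of $r^2$, and
\[
\frac F\ell=\frac{F'(x_0)^2}{4\ell(x_0)^2}\,r^2+O(r^4).
\]
So the prescribed period makes $g$ and $f$ smooth on the plane bundle. Every model is then complete by Lemma~\ref{le:ends}.

Finally, let $\Sigma$ be a closed oriented surface and $\mathrm e\neq0$ an integer. Give $\Sigma$ a metric of area $4\pi|\mathrm e|$ and constant curvature $\varkappa=\chi(\Sigma)/(2|\mathrm e|)$. For a suitable orientation of its fibers, the circle bundle of Euler number $\mathrm e$ has a connection form $\theta$ of period $4\pi$ with $d\theta=\operatorname{vol}_\Sigma$. Take $\ell=x$ and $c>\max\{0,2\varkappa\}$. Solve \eqref{eq:F} with $F(1)=0$ and $F'(1)=1$, and let $I$ be the maximal interval with left end $1$. Since $c>0$, \eqref{eq:mono} shows that $(*)$ holds. We obtain a model on the associated plane bundle. By Remark~\ref{re:D} it has $\dv\W^-\neq0$, and \eqref{eq:lambda} gives $\lambda'(1)=2c(c-2\varkappa)\neq0$, so it is proper.
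\end{proof}

\end{document}
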